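\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Roughening by a random field in four dimensions]{Roughening of integer-valued surfaces by a band-limited random field in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
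We study the integer-valued Gaussian free field on $\ZZ^d$, $d\geq3$, in an iid external field of strength $\lambda$. Dario, Harel and Peled left its behavior at strong disorder open, and in $d=4$ it has been unclear whether the field can make the surface rough at all. We settle this for band-limited fields, meaning those whose one-site characteristic function has compact support. Such laws approximate every centered law of unit variance, though the Gaussian law is not one of them. For $\lambda$ above an explicit threshold, in a box of side $2L+1$ and at every temperature including zero, we prove: (a) each height has variance at least that of the real-valued model, (b) in $d=4$ the surface is delocalized, and the height at a uniformly chosen site is asymptotically Gaussian with variance $\lambda^2(\log L)/8\pi^2$, (c) in $d=3$ the height at the center is asymptotically Gaussian with variance of order $\lambda^2L$, and (d) in $d\geq5$ the surface is localized. We also prove localization at weak disorder and low temperature for every centered law with finite moments. Consequently the four-dimensional model has a roughening transition in the disorder strength for a dense class of field laws.
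\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main results.}\label{intro}

We study an integer-valued random surface over $\ZZ^d$ which is pushed up or down at each site by a quenched random field. With zero boundary values on a box, we call the surface \emph{localized} if its height at the center remains tight as the box grows. We call it \emph{delocalized}, or \emph{rough}, if the probability of each given height tends to 0. A \emph{roughening transition} is a change from one behavior to the other as a parameter varies.

For the quadratic interaction between neighboring heights, the following are known:
\begin{itemize}
\item[(i)] without a field, the integer-valued surface has a roughening transition in the temperature for $d=2$ \cite{FS81}, and is localized at all temperatures for $d\geq3$ (see the survey of earlier work in \cite{DHP23});
\item[(ii)] in an iid field, the real-valued surface is rough for $d\leq4$ and localized for $d\geq5$ (\cite{CK12}, \cite{DHP23});
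\item[(iii)] in an iid field of any strength, the mean square height of the integer-valued surface diverges for $d=1,2$ \cite{DHP23};
\item[(iv)] in a weak Gaussian field at low temperature, the integer-valued surface is localized for all $d\geq3$ \cite{DHP23}.
\end{itemize}
By (ii) and (iv), the integer constraint changes the behavior at weak disorder in dimensions 3 and 4. Dario, Harel and Peled \cite{DHP23} left open the behavior at strong disorder in every dimension $d\geq3$, and conjectured a roughening transition for $d=3$. Bassan, Gilboa and Peled \cite{BGP23} record that it is unclear whether one also occurs for $d=4$.

Dimension four is the borderline case. The field at distance of order $r$ from a site moves the real-valued surface there by order $\lambda r^{2-d/2}$. For $d=3$ this eventually dwarfs the spacing of the integers, but for $d=4$ it does not grow with $r$. In the related model with independent disorder at each height, localization at weak disorder is a theorem for $d\geq3$ (\cite{BK94}, \cite{BGP23}). There the physical prediction is a transition for $d=3$ but none for $d=4$ (\cite{EN98}; see the discussion in \cite{BGP23}). A one-dimensional long-range version of the random-field model has recently been treated in \cite{CDFL26}. We know of no earlier proof of delocalization in $d=4$, for any iid field of finite variance.

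We show that the transition does occur in $d=4$ for a dense class of field laws. For this class we also find the size of the surface at strong disorder in every dimension $d\geq3$.

We now define the model. Let $d\geq3$, $L\geq2$ and $\Lambda=\{-L,\dots,L\}^d$. Functions on $\Lambda$ are extended by 0 to $\ZZ^d$, and $(\cdot,\cdot)$ is the inner product of $\RR^\Lambda$. Let
\[
  (A\phi)(x)=\sum_{y\sim x}\big(\phi(x)-\phi(y)\big),\qquad Q(\phi)=(\phi,A\phi)=\sum_{e}\nabla\phi(e)^2,\qquad G=A^{-1},
\]
where $x\in\Lambda$ and the sum defining $Q$ is over the nearest-neighbor bonds of $\ZZ^d$. Given a field $\eta$ and a strength $\lambda>0$, the energy of $\phi\in\ZZ^\Lambda$ is
\[
  H(\phi)=\frac12Q(\phi)-\lambda(\eta,\phi).
\]
For $\beta\in(0,\infty)$, given $\eta$, we sample $\phi\in\ZZ^\Lambda$ with probability proportional to $e^{-\beta H(\phi)}$. For $\beta=\infty$ we sample it uniformly from the minimizers of $H$, and we read $1/\beta$ as 0. We write $P$ and $E$ for the joint law of $(\eta,\phi)$ and its expectation.

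Our assumptions on the field are as follows.\\

\noindent{\bf A1. Normalization.} The variables $\eta(x)$, $x\in\ZZ^d$, are iid with mean 0 and variance 1.\\

\noindent{\bf A2. Band-limited law.} For some $b>0$, the characteristic function $\kappa(t)=Ee^{it\eta(0)}$ vanishes for $|t|\geq b$.\\

\noindent At weak disorder we use the following in place of A2.\\

\noindent{\bf A3. Moments.} $E|\eta(0)|^q<\infty$ for all $q>0$.\\

\begin{remark}\label{dense}
The three assumptions are compatible. The square of the Fourier transform of a nonzero, real, even, smooth function of compact support is an even Schwartz function whose own transform has compact support. Normalizing and rescaling it gives the density of a variable $\xi$ satisfying A1--A3.

Now let $\zeta$ be independent of $\xi$, with mean 0 and variance 1. For $0<\ep<1$, the variable $(1-\ep^2)^{1/2}\zeta+\ep\xi$ satisfies A1 and A2, and it satisfies A3 if $\zeta$ does. As $\ep\to0$ it converges to $\zeta$ in $L^2$, and its law converges in total variation if $\zeta$ has a density. This is the sense in which band-limited laws are dense.
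\end{remark}

We compare $\phi$ with the real-valued surface. That surface is the sum of
\[
  u=\lambda G\eta
\]
and an independent centered Gaussian field of covariance $G/\beta$. Its variance at $x$ is therefore
\[
  v(x)=\lambda^2s(x)^2+\frac{G(x,x)}{\beta},\qquad\text{where}\quad s(x)^2=\sum_{y\in\Lambda}G(x,y)^2.
\]
The Green function of $\ZZ^d$ satisfies $G_\infty(z)=a_d|z|^{2-d}+O(|z|^{-d})$, with $a_4=1/4\pi^2$ (\cite{LL10}, Theorem 4.3.1, where the normalization differs by the factor $2d$). By the maximum principle, $G_\infty(x-y)-G(x,y)$ lies between 0 and a constant times $d(x,\Lambda^c)^{2-d}$. Summing over $y$ shows that for fixed $\ep>0$, uniformly over $x$ with $d(x,\Lambda^c)\geq\ep L$,
\begin{equation}\label{ssize}
  s(x)^2\asymp L\ \ (d=3),\qquad s(x)^2=\frac{\log L}{8\pi^2}+O(1)\ \ (d=4),\qquad s(x)^2\asymp1\ \ (d\geq5).
\end{equation}
The upper bounds in \eqref{ssize} hold for all $x\in\Lambda$.

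Throughout, $C$ and $c$ are positive constants which may change from line to line, while numbered constants $C_i$ are fixed. They depend only on $d$ and the law of $\eta(0)$, and in Sections \ref{substrate} and \ref{critical} only on $d$. Any further dependence is displayed.

Our main result concerns strong disorder.

\begin{theorem}\label{strong}
Suppose $d\geq3$ and A1, A2 hold. Let $\lambda\geq\lambda_0:=4db/\pi$ and $\beta\in(0,\infty]$.
\begin{itemize}
\item[(i)] For all $L\geq2$ and $x\in\Lambda$ we have $E\phi(x)=0$ and
\[
  E\phi(x)^2\geq v(x),\qquad \max_{n\in\ZZ}P\big(\phi(x)=n\big)\leq\frac{C_1}{\lambda s(x)}.
\]
In particular the surface is delocalized for $d=3$ and $d=4$.
\item[(ii)] For all $L\geq2$ and $x\in\Lambda$,
\[
  E\phi(x)^2-v(x)\leq C_2\begin{cases}L^{1/2}&\text{if }d=3,\\ (\log L)^2&\text{if }d=4,\\ 1&\text{if }d\geq5.\end{cases}
\]
In particular the surface is localized for $d\geq5$.
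\item[(iii)] Let $d=4$, and let $X$ be uniform in $\Lambda$ and independent of $(\eta,\phi)$. As $L\to\infty$ with $\lambda,\beta$ fixed,
\[
  \frac{E\phi(X)^2}{\log L}\to\frac{\lambda^2}{8\pi^2},\qquad \frac{\phi(X)}{(\log L)^{1/2}}\Rightarrow N\left(0,\frac{\lambda^2}{8\pi^2}\right).
\]
\item[(iv)] Let $d=3$. As $L\to\infty$ with $\lambda,\beta$ fixed, $\phi(0)/(\lambda s(0))\Rightarrow N(0,1)$.
\end{itemize}
\end{theorem}

Part (i) is proved in Section \ref{phases}, apart from an identity derived in Section \ref{free}. The rest is proved in Section \ref{strongpf}.

To obtain a transition we need localization at weak disorder for the same laws. Theorem 5 of \cite{DHP23} gives this for the Gaussian law. A band-limited law has no exponential moment, since its characteristic function is not analytic, so we need the following extension.

\begin{theorem}\label{weak}
Suppose $d\geq3$ and A1, A3 hold. There exist $\lambda_1>0$ and $\beta_1<\infty$ such that for every $q>0$, $E|\phi(x)|^q$ is bounded uniformly over $\lambda\leq\lambda_1$, $\beta\in[\beta_1,\infty]$, $L\geq2$ and $x\in\Lambda$.
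\end{theorem}

\begin{corollary}\label{transition}
Suppose $d\in\{3,4\}$ and A1--A3 hold. For every $\beta\in[\beta_1,\infty]$, the surface is localized for $\lambda\leq\lambda_1$ and delocalized for $\lambda\geq\lambda_0$.
\end{corollary}

\begin{remark}\label{limits}
We do not prove Theorem \ref{strong} for the Gaussian law. By Remark \ref{dense} it holds for laws arbitrarily close to the Gaussian, but the threshold $\lambda_0$ diverges along the approximation. We also say nothing about $\lambda_1<\lambda<\lambda_0$; in particular we do not show that there is a single critical value.
\end{remark}

The principal symbols are collected in Appendix \ref{table}.

\section{Outline of the paper and proof sketches}\label{outline}

Completing the square gives $H(\phi)=\frac12Q(\phi-u)-\frac12Q(u)$. Thus $\psi=\phi-u$ is a surface with no external field, whose height at $x$ is confined to a translate of $\ZZ$ by the \emph{phase} $\alpha(x)=-u(x)\bmod1$. This change of variables appears in \cite{DHP23}, where the resulting analogy with the random-phase model is used to support the conjectured roughness. The obstacle to a proof is that the phases are functions of the long-range correlated field $u$. Nothing obvious prevents $\psi$ from cancelling $u$ at large scales, and at weak disorder it does so.

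In Section \ref{phases} we show that under A2, for $\lambda\geq\lambda_0$, the phases are \emph{exactly} iid and uniform in every box, and that $\psi$ is uncorrelated with $u$. The tool is the quantization theorem of signal processing: a random vector is uniform modulo a lattice when its characteristic function vanishes at the nonzero points of the dual lattice (\cite{Wi61}, \cite{Sc64}, and \cite{KV96} for general lattices). Here it applies with a threshold independent of the volume. The reason is that if $k$ is a nonzero integer vector, then $Gk$ has a coordinate of size at least $1/4d$, and one such coordinate makes a product of characteristic functions vanish. This already proves delocalization.

For the upper bounds it remains to study $\psi$ over iid uniform phases, which we do in Section \ref{substrate}. Shifting the phases by a deterministic function $h$ preserves their law. It changes the free energy by a random amount of order at most $|\supp h|^{1/2}$, and the second-order part of the change is at most $Q(h)/2$. Balancing these shows that scale $r$ contributes $O(r^{2-d/2})$ to the variance of $\psi$. This is the method of Dembin, Elboim, Hadas and Peled \cite{DEHP24}, who obtained height bounds of the same pointwise orders for ground states in stationary environments. We adapt it to positive temperature.

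In $d=4$ this bound is $O(1)$ per scale, the same order as the contribution to $u$. In Section \ref{critical} we improve it to $o(1)$ for most scales and locations. At most scales, a second difference of the free energy is close to a sum of many conditionally independent terms. Unless its variance is small, it is then nearly Gaussian and exceeds its deterministic upper bound with positive probability. This use of Gaussian tails against a deterministic bound follows the ideas of Larkin \cite{La70} and Aizenman and Wehr \cite{AW90}.

Theorem \ref{weak} is proved in Section \ref{weakpf} by a Peierls argument, as in \cite{DHP23}. It requires a bound on sums of the field over droplets, of the type proved for Gaussian fields in \cite{FFS84}. We prove one under A3 in Appendix \ref{droplets}.

\section{Uniformity of the phases and delocalization}\label{phases}

Let $\TT=\RR/\ZZ$. For $\alpha\in\TT^\Lambda$ and $\beta<\infty$, let $\langle\cdot\rangle_\alpha$ be expectation for the law on $\alpha+\ZZ^\Lambda$ which gives $\psi$ probability proportional to $e^{-\beta Q(\psi)/2}$. For $\beta=\infty$ we use the uniform law on the minimizers of $Q$ in $\alpha+\ZZ^\Lambda$. By the identity at the start of Section \ref{outline}, the conditional law of $\psi=\phi-u$ given $\eta$ is $\langle\cdot\rangle_\alpha$, with $\alpha=-u\bmod1$. We write $d\alpha$ for the uniform probability measure on $\TT^\Lambda$.

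\begin{proposition}\label{factor}
Suppose A1, A2 hold and $\lambda\geq\lambda_0$. Let $g\in\RR^\Lambda$ satisfy $\|Gg\|_\infty\leq\pi/4d$. Then for every bounded measurable $\Phi:\RR^\Lambda\to\mathbb{C}$,
\begin{equation}\label{factoreq}
  E\big[e^{i(g,u)}\Phi(\psi)\big]=E\big[e^{i(g,u)}\big]\int\langle\Phi\rangle_\alpha\,d\alpha.
\end{equation}
The phases $\alpha(x)$, $x\in\Lambda$, are iid uniform. For all $x,y\in\Lambda$ we have $E\psi(y)=0$ and $Eu(x)\psi(y)=0$.
\end{proposition}

\begin{proof}
Define a complex measure on $\TT^\Lambda$ by $\nu_g(B)=E[e^{i(g,u)};\alpha\in B]$. Its Fourier coefficient at $k\in\ZZ^\Lambda$ is
\begin{equation}\label{coeff}
  Ee^{i(g+2\pi k,u)}=\prod_{y\in\Lambda}\kappa\Big(\lambda\big(G(g+2\pi k)\big)(y)\Big).
\end{equation}
If $k\neq0$ then $1\leq\|k\|_\infty=\|AGk\|_\infty\leq4d\|Gk\|_\infty$, so
\[
  \lambda\|G(g+2\pi k)\|_\infty\geq\lambda\left(\frac{\pi}{2d}-\frac{\pi}{4d}\right)\geq b.
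\]
One of the factors in \eqref{coeff} is then 0. A finite measure on the torus is determined by its Fourier coefficients, so $\nu_g=E[e^{i(g,u)}]\,d\alpha$. The case $g=0$ says that the phases are iid uniform. The left side of \eqref{factoreq} equals $\int\langle\Phi\rangle_\alpha\,\nu_g(d\alpha)$, which proves \eqref{factoreq}.

For fixed $\Lambda$ and $\beta$, the quantity $\langle(\psi,\psi)\rangle_\alpha$ is bounded in $\alpha$, so $\psi$ is square integrable. The symmetry $\alpha\mapsto-\alpha$ of $d\alpha$ gives $E\psi(y)=0$. Take $g=t\delta_x$ in \eqref{factoreq} and differentiate at $t=0$. Since $Eu(x)=0$, this gives $E[u(x)\Phi(\psi)]=0$. Approximating $\psi(y)$ in $L^2$ by bounded functions of $\psi$ completes the proof.
\end{proof}

It follows that $E\phi(x)=0$ and
\begin{equation}\label{pyth}
  E\phi(x)^2=\lambda^2s(x)^2+E\psi(x)^2.
\end{equation}
We will see in \eqref{psivar} that $E\psi(x)^2\geq G(x,x)/\beta$, which gives the variance bound in Theorem \ref{strong}(i).

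We next prove the bound on point probabilities. Since $\kappa$ is integrable, $\eta(0)$ has a density, so $|\kappa(t)|<1$ for $t\neq0$. Also $|\kappa(t)|^2=1-t^2+o(t^2)$ near 0, and $\kappa$ is continuous with compact support. Hence $|\kappa(t)|\leq e^{-ct^2}$ for all $t$.

Let $t_0=\pi/(4dG_\infty(0))$. For $|t|\leq t_0$ we may apply \eqref{factoreq} with $g=t\delta_x$ and $\Phi(\psi)=e^{it\psi(x)}$, obtaining
\[
  \big|Ee^{it\phi(x)}\big|\leq\big|Ee^{itu(x)}\big|=\prod_y\big|\kappa(\lambda tG(x,y))\big|\leq e^{-c\lambda^2s(x)^2t^2}.
\]
The function
\[
  \varphi(z)=\frac1{t_0}\int_{-t_0}^{t_0}\left(1-\frac{|t|}{t_0}\right)e^{itz}\,dt=\left(\frac{\sin(t_0z/2)}{t_0z/2}\right)^2
\]
is nonnegative, with $\varphi(0)=1$. Therefore, for every $n\in\ZZ$,
\[
  P(\phi(x)=n)\leq E\varphi(\phi(x)-n)\leq\frac1{t_0}\int_\RR e^{-c\lambda^2s(x)^2t^2}\,dt\leq\frac{C_1}{\lambda s(x)}.
\]
With \eqref{ssize} this gives delocalization for $d=3,4$.

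\begin{remark}\label{response}
Adding a deterministic field $\rho$ to $\lambda\eta$ adds $G\rho$ to $u$. This multiplies the coefficients \eqref{coeff} by constants of modulus 1, so the law of $\psi$ is unchanged and $E\phi=G\rho$ exactly. Nonzero boundary values act as such a field on the sites next to the boundary. Thus for $\lambda\geq\lambda_0$, in every dimension, the mean of the integer-valued surface is the harmonic extension of its boundary values.
\end{remark}

\section{Fluctuations over uniform phases}\label{substrate}

In this section and the next, $\alpha$ is uniform in $\TT^\Lambda$, and $\|\cdot\|_2$ is the norm of $L^2(d\alpha)$. We take $\beta<\infty$ until Remark \ref{zerotemp}. No constant depends on $\beta$.

\subsection{The free energy}\label{free}
Define
\[
  F(\alpha)=-\frac1\beta\log\sum_{n\in\ZZ^\Lambda}e^{-\beta Q(\alpha+n)/2},\qquad m(\alpha)=\langle\psi\rangle_\alpha,\qquad f=\nabla F.
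\]
The function $F$ is smooth and periodic on $\RR^\Lambda$. Differentiating gives
\begin{equation}\label{hess}
  f=Am,\qquad \nabla^2F=A-\beta A\Cov_\alpha(\psi)A\leq A.
\end{equation}
By periodicity $\nabla^2F$ has mean 0, so $\int\Cov_\alpha(\psi)\,d\alpha=G/\beta$. (This is the statistical tilt symmetry identity of \cite{SVBO88}.) Hence
\begin{equation}\label{psivar}
  E\psi(x)^2=\frac{G(x,x)}\beta+\|m(x)\|_2^2.
\end{equation}
For $k\in\ZZ^\Lambda$ let $w(k)=|\hat F(k)|^2$, where $\hat F(k)$ is the Fourier coefficient of $F$.

\begin{lemma}\label{lip}
For all $\alpha$ and $x$ we have $|f(x)|\leq d$. For every $B\subset\Lambda$,
\begin{equation}\label{weight}
  \sum_{k:\ \supp k\cap B\neq\emptyset}w(k)\leq d^2|B|.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\psi$ away from $x$. Then $z=(A\psi)(x)/2d$ ranges over a coset $a+\ZZ$, with weights proportional to $e^{-\beta dz^2}$. By symmetry we may take $0\leq a\leq1/2$. Pairing $a+j$ with $a-j$ for $j\geq1$ shows that the mean of $z$ is at most $a$, because $a-j$ has at least as much weight. Pairing $a+j$ with $a-1-j$ for $j\geq0$ shows that the mean is at least $a-1/2$. So the mean lies in $[-1/2,1/2]$, and $|f(x)|=|\langle(A\psi)(x)\rangle_\alpha|\leq d$.

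By Parseval's identity, $4\pi^2\sum_kk(x)^2w(k)=\|f(x)\|_2^2\leq d^2$. Summing over $x\in B$ gives \eqref{weight}.
\end{proof}

For $h\in\RR^\Lambda$ put
\[
  S(h)=\sum_k\sin^2\big(\pi(k,h)\big)\,w(k),
\]
so that $\|F(\cdot\pm h)-F\|_2^2=4S(h)$. By \eqref{weight}, $S(h)\leq d^2|\supp h|$.

\begin{lemma}\label{shift}
For all $g\in\RR^\Lambda$ and $t>0$,
\begin{equation}\label{shift1}
  \|(g,f)\|_2\leq\frac3tS(tg)^{1/2}+\frac t2Q(g).
\end{equation}
Consequently $\|(g,f)\|_2^2\leq C|\supp g|^{1/2}Q(g)$.
\end{lemma}

\begin{proof}
By \eqref{hess}, $F(\alpha\pm tg)\leq F(\alpha)\pm t(g,f)+t^2Q(g)/2$. Using both signs,
\[
  |(g,f)|\leq\frac1t\max_\pm\big|F(\alpha\pm tg)-F(\alpha)\big|+\frac t2Q(g).
\]
The maximum has $L^2$ norm at most $(8S(tg))^{1/2}$, which gives \eqref{shift1}. For the last statement, with $g\neq0$, take $t^2=|\supp g|^{1/2}/Q(g)$.
\end{proof}

\subsection{Decomposition into scales}
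We have $m=Gf$, and we will apply Lemma \ref{shift} to pieces of $G$ of bounded range. Following the approach of \cite{Ba13}, we take these to be polynomials in $A$. Let $J$ be the least integer with $2^J\geq L+1$.

\begin{lemma}\label{decomp}
There exist $g_{j,x}\in\RR^\Lambda$, for $0\leq j\leq J$ and $x\in\Lambda$, with the following properties, where $r=2^j$.
\begin{itemize}
\item[(i)] $g_{j,x}$ is supported within $\ell^\infty$ distance $2dr$ of $x$, and $Q(g_{j,x})\leq C_3r^{2-d}$.
\item[(ii)] $G\delta_x=\sum_jg_{j,x}$.
\item[(iii)] For all $f\in\RR^\Lambda$, $(Gf,Gf)\leq C\sum_j\sum_x(g_{j,x},f)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The normalized eigenfunctions of $A$ are products of sines, indexed by $p\in\{1,\dots,2L+1\}^d$, and their squares are bounded by $(L+1)^{-d}$. The eigenvalues satisfy
\[
  \frac{|p|^2}{(L+1)^2}\leq\mu_p=\sum_{i=1}^d4\sin^2\frac{\pi p_i}{4L+4}\leq4d.
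\]
Hence for nonnegative nonincreasing $\Theta$,
\begin{equation}\label{diag}
  (\delta_x,\Theta(A)\delta_x)\leq\int_{\RR^d}\Theta(|\xi|^2)\,d\xi.
\end{equation}
Write $\mu\in[0,4d]$ as $\mu=4d\sin^2(\theta/2)$ with $\theta\in[0,\pi]$. For an integer $r\geq1$ let
\[
  P_r(\mu)=\left(\frac{\sin(r\theta/2)}{r\sin(\theta/2)}\right)^2=\frac1{r^2}\sum_{i,l=1}^r\cos\big((i-l)\theta\big).
\]
This is a polynomial in $\mu$ of degree $r-1$, with $P_r(0)=1$ and $P_1\equiv1$. The two formulas give
\[
  0\leq P_{2r}\leq P_r\leq1,\qquad P_r(\mu)\leq\frac{4d}{r^2\mu},\qquad 1-P_r(\mu)\leq Cr^2\mu.
\]
With $r=2^j$, define
\[
  q_j(\mu)=\frac{P_r(\mu)^d-P_{2r}(\mu)^d}{\mu}\ \ (j<J),\qquad q_J(\mu)=\frac{P_{2^J}(\mu)^d}{\mu},\qquad g_{j,x}=q_j(A)\delta_x.
\]
Then $\sum_jq_j(\mu)=1/\mu$, which proves (ii). For $j<J$, $q_j$ is a polynomial of degree less than $2dr$. For $j=J$, all of $\Lambda$ is within distance $2r$ of $x$. This gives the support bound in (i).

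On the spectrum of $A$ we have
\begin{equation}\label{qbound}
  0\leq q_j(\mu)\leq Cr^2\min\big(1,(r^2\mu)^{-d}\big);
\end{equation}
for $j=J$ this uses $r^2\mu\geq1$. Therefore $\mu q_j(\mu)^2\leq Cr^2\min(1,(r^2\mu)^{-d})$, and \eqref{diag} gives $Q(g_{j,x})\leq C_3r^{2-d}$.

By \eqref{qbound}, $\mu q_j(\mu)\leq C\min(4^j\mu,(4^j\mu)^{-1})$. So for each eigenvalue $\mu$, a bounded number of indices $j$ account for at least half of the sum $\sum_j\mu q_j(\mu)=1$. By the Cauchy--Schwarz inequality, $\mu^{-2}\leq C\sum_jq_j(\mu)^2$. This proves (iii), because $(q_j(A)f)(x)=(g_{j,x},f)$.
\end{proof}

Lemmas \ref{shift} and \ref{decomp} give $\|(g_{j,x},f)\|_2^2\leq C2^{j(2-d/2)}$. Since $m(x)=\sum_j(g_{j,x},f)$, the triangle inequality yields
\begin{equation}\label{mbound}
  \|m(x)\|_2^2\leq C\left(\sum_{j=0}^J2^{j(1-d/4)}\right)^2\leq C_2\begin{cases}L^{1/2}&\text{if }d=3,\\(\log L)^2&\text{if }d=4,\\1&\text{if }d\geq5.\end{cases}
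\end{equation}

\section{The critical dimension}\label{critical}

In this section $d=4$, and distances are measured in the $\ell^\infty$ norm.

\begin{proposition}\label{sublog}
As $L\to\infty$, uniformly in $\beta$,
\[
  \frac1{|\Lambda|}\sum_{x\in\Lambda}\|m(x)\|_2^2=o(\log L).
\]
\end{proposition}

We need two lemmas. For the first, fix $x\in\Lambda$ and $r=2^j$, and let $B$ be the set of sites of $\Lambda$ within distance $8r$ of $x$. Let $h$ be supported in $B$, with $Q(h)\leq C_3r^2$, and consider the second difference
\[
  W(\alpha)=F(\alpha+h)+F(\alpha-h)-2F(\alpha).
\]
By \eqref{hess} and direct computation,
\begin{equation}\label{Wfacts}
  W\leq C_3r^2\ \text{ everywhere},\qquad \hat W(k)=-4\sin^2\big(\pi(k,h)\big)\hat F(k).
\end{equation}
Given a power of two $K\leq r$, partition $\ZZ^4$ into cubes of side $r/K$, which we call \emph{cells}. Let $\mN_{j,x}$ be the sum of $w(k)$ over those $k$ for which $B\cap\supp k$ meets at least two cells.

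\begin{lemma}\label{gauss}
For each $\ep>0$ there exist a power of two $K$ and a constant $C(\ep)$ such that, for all $r\geq K$ and all $x,h$ as above,
\[
  \|W\|_2^2\leq\ep r^4+C(\ep)\mN_{j,x}.
\]
\end{lemma}

\begin{proof}
Let $B_1,B_2,\dots$ be the nonempty intersections of $B$ with cells. Let $\mathcal F$ be the $\sigma$-field generated by the phases outside $B$. By \eqref{Wfacts}, $\hat W(k)=0$ unless $\supp k$ meets $B$, so $E(W\mid\mathcal F)=0$. Let $W_i$ be the conditional expectation of $W$ given $\mathcal F$ and the phases in $B_i$, and let $W'=W-\sum_iW_i$.

The variable $W_i$ consists of the Fourier terms of $W$ with $B\cap\supp k\subset B_i$. So $W'$ and the $W_i$ are orthogonal, and $\|W'\|_2^2\leq16\mN_{j,x}$. With $V=\sum_iE(W_i^2\mid\mathcal F)$ we have
\begin{equation}\label{Wsplit}
  \|W\|_2^2\leq EV+16\mN_{j,x}.
\end{equation}

Given $\mathcal F$, the $W_i$ are independent and centered. By Lemma \ref{lip}, changing one phase changes $W$, and hence $W_i$, by at most $16$. The bounded differences inequality gives $P(|W_i|>y\mid\mathcal F)\leq2e^{-cy^2/|B_i|}$. Since $|B_i|\leq(r/K)^4$ and $|B|\leq(17r)^4$, it follows that
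\[
  V\leq Cr^4,\qquad \sum_iE\big(|W_i|^3\mid\mathcal F\big)\leq C\sum_i|B_i|^{3/2}\leq\frac{Cr^6}{K^2}.
\]
Let $2p(\ep)$ be the probability that a standard normal variable exceeds $2C_3\ep^{-1/2}$. On the event $\{V\geq\ep r^4\}$, the Berry--Esseen theorem gives
\[
  P\Big(\sum_iW_i>2C_3r^2\ \Big|\ \mathcal F\Big)\geq2p(\ep)-\frac{C}{K^2\ep^{3/2}}\geq p(\ep),
\]
provided we choose $K$ large depending on $\ep$.

By \eqref{Wfacts}, $\sum_iW_i>2C_3r^2$ forces $W'<-C_3r^2$. Chebyshev's inequality therefore gives
\[
  p(\ep)P(V\geq\ep r^4)\leq P\big(|W'|>C_3r^2\big)\leq\frac{16\mN_{j,x}}{C_3^2r^4}.
\]
Thus $EV\leq\ep r^4+C\mN_{j,x}/p(\ep)$, and \eqref{Wsplit} completes the proof.
\end{proof}

The second lemma will show that $\mN_{j,x}$ is usually much smaller than $r^4$. Given a finite $T\subset\ZZ^4$ and $\delta\in(0,1)$, say that a site $x$ \emph{splits $T$ at scale $r$} if there are two points of $T$, each within distance $8r$ of $x$, which are more than $\delta r$ apart.

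\begin{lemma}\label{split}
For all finite $T\subset\ZZ^4$ and $\delta\in(0,1)$,
\[
  \sum_{j\geq0}2^{-4j}\big|\{x\in\ZZ^4:x\text{ splits $T$ at scale }2^j\}\big|\leq C|T|\log\frac2\delta.
\]
\end{lemma}

\begin{proof}
Let $M(a)$ be the largest size of a subset of $T$ whose points are more than $a$ apart. Fix $r=2^j$. Let $\mX$ be a maximal set of splitting sites which are more than $20r$ apart. There are then at most $(41r)^4|\mX|$ splitting sites.

Take a subset of $T$ achieving $M(20r)$. For each $x\in\mX$, delete its points within distance $10r$ of $x$; there is at most one such point. Then, for each $x\in\mX$, add two points of $T$ which witness that $x$ splits $T$. These are more than $2r$ from the surviving points, and more than $4r$ from the points added for other sites of $\mX$. Hence
\[
  |\mX|\leq M(\delta r)-M(20r).
\]
Let $l$ be the least integer with $2^l\delta\geq20$. Since $M$ is nonincreasing, $M(20\cdot2^j)\geq M(\delta2^{j+l})$. The sum of these bounds over $j$ therefore telescopes, and is at most $l|T|$.
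\end{proof}

\begin{proof}[Proof of Proposition \ref{sublog}]
Write $\operatorname{Av}$ for the average over $0\leq j\leq J$ and $x\in\Lambda$, always with $r=2^j$. By Lemma \ref{decomp}(iii) it suffices to show that $\operatorname{Av}\|(g_{j,x},f)\|_2^2\to0$.

Fix $t\in(0,1]$. The function $h=tr^2g_{j,x}$ is supported in $B$ and has $Q(h)\leq C_3r^2$. Let $W_{j,x}$ be its second difference. By the Cauchy--Schwarz inequality, \eqref{weight} and \eqref{Wfacts}, we have $S(h)\leq Cr^2\|W_{j,x}\|_2$. So \eqref{shift1}, with $tr^2$ in place of $t$, gives
\[
  \|(g_{j,x},f)\|_2^2\leq\frac{C}{t^2}\frac{\|W_{j,x}\|_2}{r^2}+Ct^2.
\]
Since $t$ is arbitrary, by Jensen's inequality it suffices to show, for each fixed $t$, that
\begin{equation}\label{Wgoal}
  \operatorname{Av}\big(r^{-4}\|W_{j,x}\|_2^2\big)\to0\quad\text{as }L\to\infty.
\end{equation}

Fix $\ep>0$, take $K$ from Lemma \ref{gauss}, and let $\delta\in(0,1)$. Suppose $r\geq K$ and $k$ contributes to $\mN_{j,x}$. Then either $x$ splits $\supp k$ at scale $r$, or $\supp k$ contains a site of $B$ which is within distance $\delta r$ of a different cell. There are at most $C\delta Kr^4$ sites of the latter kind, so by \eqref{weight} the second alternative contributes at most $C\delta Kr^4$ to $\mN_{j,x}$.

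For the first alternative we use Lemma \ref{split}, together with $\sum_k|\supp k|\,w(k)\leq16|\Lambda|$, which follows from \eqref{weight}. We obtain
\[
  \operatorname{Av}\big(r^{-4}\mN_{j,x}1_{\{r\geq K\}}\big)\leq C\delta K+\frac{C\log(2/\delta)}{J+1}.
\]
For the $\log_2K$ scales with $r<K$, we have $\|W_{j,x}\|_2^2\leq Cr^4$ by \eqref{weight} and \eqref{Wfacts}. Lemma \ref{gauss} now gives
\[
  \operatorname{Av}\big(r^{-4}\|W_{j,x}\|_2^2\big)\leq\ep+C(\ep)\left(C\delta K+\frac{C\log(2/\delta)}{J+1}\right)+\frac{C\log_2K}{J+1}.
\]
Letting $L\to\infty$, then $\delta\to0$, then $\ep\to0$ proves \eqref{Wgoal}. None of the bounds depends on $\beta$.
\end{proof}

\begin{remark}\label{zerotemp}
Equations \eqref{psivar} and \eqref{mbound}, and Proposition \ref{sublog}, also hold for $\beta=\infty$. Indeed, outside a countable union of hyperplanes, $Q$ has a unique minimizer in $\alpha+\ZZ^\Lambda$. So $\Cov_\alpha(\psi)=0$ for almost every $\alpha$, which gives \eqref{psivar}. For fixed $\Lambda$, as $\beta\to\infty$, $m(\alpha)$ converges to its value at $\beta=\infty$. It is bounded uniformly in $\alpha$ and $\beta$, since $m=Gf$ and $|f(x)|\leq d$. The bounds on $\|m(x)\|_2$ therefore pass to the limit.
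\end{remark}

\section{Strong disorder--proof}\label{strongpf}

We complete the proof of Theorem \ref{strong}. By Proposition \ref{factor} the phases are iid uniform, so Sections \ref{substrate} and \ref{critical} apply to $\psi=\phi-u$. From \eqref{pyth} and \eqref{psivar} we have the identity
\begin{equation}\label{exact}
  E\phi(x)^2=v(x)+\|m(x)\|_2^2.
\end{equation}
This finishes (i), and with \eqref{mbound} it gives (ii).

For (iii), with probability at least $1-C\ep$ the site $X$ is at distance at least $\ep L$ from $\Lambda^c$. So by \eqref{ssize}, $s(X)^2/\log L\to1/8\pi^2$ in probability and in mean. By \eqref{psivar} and Proposition \ref{sublog}, $E\psi(X)^2=o(\log L)$. The first limit in (iii) now follows from \eqref{pyth}.

The variable $u(x)/(\lambda s(x))$ is a sum of the iid variables $\eta(y)$, with weights $G(x,y)/s(x)$ whose squares sum to 1. The largest weight is at most $G_\infty(0)/s(x)$. By Lindeberg's theorem this variable is asymptotically standard normal whenever $s(x)\to\infty$. Since $\phi(X)=u(X)+\psi(X)$, the second limit in (iii) follows.

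Part (iv) is proved in the same way, because for $d=3$ we have $E\psi(0)^2=O(L^{1/2})$ while $s(0)^2\asymp L$. \qed

\section{Weak disorder--proof}\label{weakpf}

In this section we prove Theorem \ref{weak}. A \emph{droplet} is a finite nonempty set $D\subset\ZZ^d$ such that $D$ and its complement are both connected. Let $\pa D$ be the set of bonds with exactly one endpoint in $D$, and let $\eta(D)=\sum_{y\in D}\eta(y)$. A set of sites is \emph{$*$-connected} if it is connected when sites at $\ell^\infty$ distance 1 are taken as adjacent. We use three standard facts.
\begin{itemize}
\item[(a)] A droplet $D$ meets at most $|\pa D|/2$ lattice hyperplanes perpendicular to a given axis, since each such hyperplane contains two bonds of $\pa D$.
\item[(b)] The endpoints of the bonds in $\pa D$ form a $*$-connected set. This holds because the exterior vertex boundary of a finite connected subset of $\ZZ^d$ is $*$-connected \cite{Ti13}.
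\item[(c)] By (a) and (b), at most $e^{C_4n}$ droplets containing a given site have $|\pa D|\leq n$.
\end{itemize}
The following is proved in Appendix \ref{droplets}.

\begin{proposition}\label{fieldsum}
Suppose $d\geq3$ and A1, A3 hold. There exists $C_5$ such that
\[
  U_x=\sup\Big\{\big(|\eta(D)|-C_5|\pa D|\big)_+:\ D\text{ is a droplet containing }x\Big\}
\]
has finite moments of all orders.
\end{proposition}

The law of $U_x$ does not depend on $x$. We take $\lambda_1=1/4C_5$ and $\beta_1=8(C_4+1)$.

Call a droplet $D\subset\Lambda$ an \emph{up contour} of $\phi$ if $\phi(y)>\phi(z)$ for every bond $yz\in\pa D$ with $y\in D$. Down contours are defined with the reverse inequality. The \emph{weight} of a contour is $\sum_{e\in\pa D}|\nabla\phi(e)|$, which is at least $|\pa D|$. Let $\Omega_x$ be the largest weight of a contour of either kind containing $x$, or 0 if there is none.

Suppose $D\ni x$ is an up contour of weight $n$, and $\lambda\leq\lambda_1$. Then
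\[
  H(\phi)-H(\phi-1_D)=\sum_{e\in\pa D}\Big(|\nabla\phi(e)|-\frac12\Big)-\lambda\eta(D)\geq\frac n2-\lambda\big(C_5n+U_x\big)\geq\frac n4-\lambda U_x.
\]
The same bound holds for a down contour, with $\phi+1_D$ in place of $\phi-1_D$. For $\beta=\infty$ this shows that $\Omega_x\leq4\lambda U_x$. For $\beta_1\leq\beta<\infty$, the maps $\phi\mapsto\phi\pm1_D$ are injective, so (c) gives
\[
  P(\Omega_x=n\mid\eta)\leq2e^{C_4n-\beta n/8}\leq2e^{-n}\qquad\text{for }n\geq\max(1,8\lambda U_x).
\]
In either case Proposition \ref{fieldsum} shows that every moment of $\Omega_x$ is bounded, uniformly in $\lambda,\beta,L,x$.

It remains to show that $|\phi(x)|\leq\Omega_x^2$. By symmetry we may suppose $\phi(x)>0$. For $1\leq l\leq\phi(x)$, take the connected component of $x$ in $\{\phi\geq l\}$, and let $D_l$ be its union with the finite components of its complement. Then $D_l$ is a droplet contained in $\Lambda$, and every bond $yz\in\pa D_l$ with $y\in D_l$ satisfies $\phi(z)<l\leq\phi(y)$. So $D_l$ is an up contour containing $x$.

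Follow the ray from $x$ in the first coordinate direction, and let $e_l$ be its first bond in $\pa D_l$. By (a), $e_l$ is among the first $\Omega_x$ bonds of the ray. A given bond $e$ equals $e_l$ for at most $|\nabla\phi(e)|$ values of $l$, and if it does so for some $l$ then $|\nabla\phi(e)|\leq\Omega_x$. Thus $\phi(x)\leq\Omega_x^2$, which proves Theorem \ref{weak}. \qed

\medskip
Corollary \ref{transition} follows from Theorems \ref{strong}(i) and \ref{weak}.

\appendix

\section{Proofs--sums of the field over droplets}\label{droplets}

We first need a tail estimate for greedy lattice animals. The proof uses the counting method of \cite{CGGK93} and \cite{Ma02}.

\begin{lemma}\label{animal}
Let $(Z_z)_{z\in\ZZ^d}$ be iid and nonnegative, with $EZ_0^q\leq a_q<\infty$ for all integers $q\geq1$. There exists $C'$ such that
\[
  \Xi=\sup\Big\{\Big(\sum_{z\in\mA}Z_z-C'|\mA|\Big)_+:\ \mA\ni0\text{ is finite and $*$-connected}\Big\}
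\]
has finite moments of all orders. The constant $C'$ and the bounds on these moments depend only on $d$ and $(a_q)$.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the maximum of $\sum_{z\in\mA}Z_z$ over $*$-connected sets $\mA\ni0$ with $|\mA|\leq n$. Let $N_l$ be the maximum, over the same sets, of the number of $z\in\mA$ with $Z_z>2^l$. Since $Z_z\leq1+\sum_{l\geq0}2^l1_{\{Z_z>2^l\}}$, we have $\Gamma_n\leq n+\sum_l2^lN_l$.

Each such $\mA$ is covered by a $*$-walk from 0 of at most $2n$ steps. So any $i$ of its sites can be listed as $z_1,\dots,z_i$ with $\sum_a|z_a-z_{a-1}|_\infty\leq2n$, where $z_0=0$. For $1\leq i\leq n$, the number of such lists is at most
\[
  e^i\Big(\sum_{z\in\ZZ^d}e^{-i|z|_\infty/2n}\Big)^i\leq\big(C(n/i)^d\big)^i.
\]
Take $i_l=\lceil Kn4^{-l}\rceil$, with $K\geq1$. If $i_l>n$ then $N_l<i_l$ always. In all cases we get
\[
  P(N_l\geq i_l)\leq\rho_l^{\,i_l},\qquad\text{where}\quad\rho_l=CK^{-d}4^{ld}P(Z_0>2^l).
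\]
By Markov's inequality we can fix $K$, depending only on $d$ and $a_{2d}$, so that $\rho_l\leq1/e$ for all $l$. Also $\rho_l\leq Ca_{q+2d}2^{-lq}$ for every $q$.

If $N_l<i_l$ for all $l$, then $\Gamma_n\leq C'n$ with $C'=1+2K$. The indices with $4^l\leq n^{1/2}$ have $i_l\geq n^{1/2}$. Treating these and the remaining indices separately gives
\[
  P(\Gamma_n>C'n)\leq C(1+\log n)e^{-n^{1/2}}+Ca_{q+2d}\,n^{-q/4}.
\]
Let $n_*$ be the largest $n$ with $\Gamma_n>C'n$, or 0 if there is none. As $q$ is arbitrary, $n_*$ has finite moments of all orders. Any $\mA$ giving a positive term in $\Xi$ has $|\mA|\leq n_*$, so $\Xi\leq\Gamma_{n_*+1}\leq C'(n_*+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fieldsum}]
We may take $x=0$. Let $R_j(y)$ be the dyadic cube of side $2^j$ containing $y$, and let $\bar\eta_R$ be the average of $\eta$ over a cube $R$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\bar\eta_{R_j(y)}\to0$ a.s. Hence
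\[
  \eta(y)=\sum_{j\geq1}\big(\bar\eta_{R_{j-1}(y)}-\bar\eta_{R_j(y)}\big).
\]
Let $R$ be a dyadic cube of side $2^j$, $j\geq1$, and let $M_R$ be the maximum of $|\bar\eta_{R'}|$ over its $2^d$ dyadic children $R'$. As a function of $y\in R$, the $j$th summand above has mean 0 and is bounded by $2M_R$. So its sum over $D\cap R$ is at most $2M_R\min(|D\cap R|,|R\setminus D|)$ in absolute value.

Let $n_R$ be the number of bonds of $\pa D$ with both endpoints in $R$. Join each site of $D\cap R$ to each site of $R\setminus D$ by the path which adjusts the coordinates in order. Every such path uses one of those $n_R$ bonds, and no bond is used by more than $2^{j(d+1)}$ paths. It follows that $\min(|D\cap R|,|R\setminus D|)\leq2^{j+1}n_R$.

Put $Y_R=2^{jd/2}M_R$. Since $d\geq3$, we have shown that
\begin{equation}\label{haar}
  |\eta(D)|\leq4\sum_{j\geq1}\ \sum_{R\text{ of side }2^j}2^{-j/2}Y_R\,n_R.
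\end{equation}
For each $j$ the $Y_R$ are iid. By A3 and the Marcinkiewicz--Zygmund inequality, their moments of each order are bounded uniformly in $j$.

Let $n=|\pa D|$ and fix $j$. The cubes with $Y_R\leq2^{j/4}$ contribute at most $2^{-j/4}n$ to the inner sum in \eqref{haar}. For the other cubes we use $n_R\leq d2^{jd}$ and $2^j<Y_R^4$ to get
\[
  2^{-j/2}Y_R\,n_R\leq2^{-j}Z_R,\qquad\text{where}\quad Z_R=dY_R^{4d+5}.
\]
Consider the cubes of side $2^j$ which contain an endpoint of a bond of $\pa D$, or which meet a fixed coordinate ray from 0 before it first leaves $D$. By facts (a) and (b) of Section \ref{weakpf}, they form a $*$-connected family of at most $3n$ cubes, and the family contains $R_j(0)$.

We apply Lemma \ref{animal} to the $Z_R$, on the lattice of cubes of side $2^j$. It shows that the sum of $Z_R$ over this family is at most $3C'n+\Xi_j$, where $\Xi_j$ does not depend on $D$. The constant $C'$ and the bounds on the moments of $\Xi_j$ do not depend on $j$. Thus \eqref{haar} gives
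\[
  |\eta(D)|\leq C_5|\pa D|+4\sum_{j\geq1}2^{-j}\Xi_j
\]
for all droplets $D\ni0$. By Minkowski's inequality the last sum has finite moments of all orders.
\end{proof}

\section{Table of notation}\label{table}

\begin{center}
\begin{tabular}{lll}
$A,\ Q,\ G$ & Dirichlet Laplacian, its quadratic form, its inverse & Section \ref{intro}\\
$\eta,\ \lambda,\ \beta$ & Field, field strength, inverse temperature & Section \ref{intro}\\
$\kappa,\ b$ & Characteristic function of $\eta(0)$, band limit & Section \ref{intro}\\
$u$ & Real-valued ground state $\lambda G\eta$ & Section \ref{intro}\\
$s(x)^2,\ v(x)$ & $\sum_yG(x,y)^2$, variance of the real-valued surface & Section \ref{intro}\\
$\psi,\ \alpha$ & The difference $\phi-u$, the phases $-u\bmod1$ & Section \ref{outline}\\
$F,\ f,\ m$ & Free energy, its gradient, thermal mean of $\psi$ & Section \ref{substrate}\\
$w(k),\ S(h)$ & Fourier weights of $F$, size of its change under a shift & Section \ref{substrate}\\
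$g_{j,x},\ J$ & Piece of $G\delta_x$ at scale $2^j$, top scale & Section \ref{substrate}\\
$W,\ \mN_{j,x}$ & Second difference of $F$, weight on two or more cells & Section \ref{critical}\\
$U_x,\ \Omega_x$ & Excess field in a droplet, largest contour weight & Section \ref{weakpf}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AW90} Aizenman, M. and Wehr, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} \textbf{130} 489--528.

\bibitem{BGP23} Bassan, M., Gilboa, S., and Peled, R. (2023). Non-constant ground configurations in the disordered ferromagnet. arXiv:2309.06437

\bibitem{Ba13} Bauerschmidt, R. (2013). A simple method for finite range decomposition of quadratic forms and Gaussian fields. \emph{Probab. Theory Rel. Fields} \textbf{157} 817--845.

\bibitem{BK94} Bovier, A. and K\"ulske, C. (1994). A rigorous renormalization group method for interfaces in random media. \emph{Rev. Math. Phys.} \textbf{6} 413--496.

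\bibitem{CDFL26} Chalhoub, C., Dario, P., Faipeur, C., and Le Ny, A. (2026). Delocalisation and scaling limit for the disordered long-range Discrete Gaussian Chain. arXiv:2609.18786

\bibitem{CK12} Cotar, C. and K\"ulske, C. (2012). Existence of random gradient states. \emph{Ann. Appl. Probab.} \textbf{22} 1650--1692.

\bibitem{CGGK93} Cox, J. T., Gandolfi, A., Griffin, P. S., and Kesten, H. (1993). Greedy lattice animals I: Upper bounds. \emph{Ann. Appl. Probab.} \textbf{3} 1151--1169.

\bibitem{DHP23} Dario, P., Harel, M., and Peled, R. (2023). Random-field random surfaces. \emph{Probab. Theory Rel. Fields} \textbf{186} 91--158. arXiv:2101.02199

\bibitem{DEHP24} Dembin, B., Elboim, D., Hadas, D., and Peled, R. (2024). Minimal surfaces in random environment. arXiv:2401.06768

\bibitem{EN98} Emig, T. and Nattermann, T. (1998). Roughening transition of interfaces in disordered systems. \emph{Phys. Rev. Lett.} \textbf{81} 1469--1472.

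\bibitem{FFS84} Fisher, D. S., Fr\"ohlich, J., and Spencer, T. (1984). The Ising model in a random magnetic field. \emph{J. Stat. Phys.} \textbf{34} 863--870.

\bibitem{FS81} Fr\"ohlich, J. and Spencer, T. (1981). The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. \emph{Comm. Math. Phys.} \textbf{81} 527--602.

\bibitem{KV96} Kirac, A. and Vaidyanathan, P. P. (1996). Results on lattice vector quantization with dithering. \emph{IEEE Trans. Circuits Systems II} \textbf{43} 811--826.

\bibitem{La70} Larkin, A. I. (1970). Effect of inhomogeneities on the structure of the mixed state of superconductors. \emph{Soviet Phys. JETP} \textbf{31} 784--786.

\bibitem{LL10} Lawler, G. F. and Limic, V. (2010). \emph{Random Walk: A Modern Introduction}. Cambridge University Press, Cambridge.

\bibitem{Ma02} Martin, J. B. (2002). Linear growth for greedy lattice animals. \emph{Stoch. Proc. Appl.} \textbf{98} 43--66.

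\bibitem{Sc64} Schuchman, L. (1964). Dither signals and their effect on quantization noise. \emph{IEEE Trans. Commun. Tech.} \textbf{12} 162--165.

\bibitem{SVBO88} Schulz, U., Villain, J., Br\'ezin, E., and Orland, H. (1988). Thermal fluctuations in some random field models. \emph{J. Stat. Phys.} \textbf{51} 1--27.

\bibitem{Ti13} Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} \textbf{141} 475--480.

\bibitem{Wi61} Widrow, B. (1961). Statistical analysis of amplitude-quantized sampled-data systems. \emph{Trans. AIEE, Part II} \textbf{79} 555--568.

\end{thebibliography}
\end{document}
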